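\documentclass[a4paper,leqno]{article}
\usepackage[right=2.4cm,left=2.4cm,top=2.2cm,bottom=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{assI}{Assumption I}
\newtheorem*{assII}{Assumptions II}

\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hi}{\mathscr{H}}
\newcommand{\Gi}{\mathscr{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
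\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\AL}{\mathcal{AL}}
\newcommand{\dd}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\G}{\Gamma}

\title{Attainable sets and global exact controllability of bilinear quantum systems on compact graphs with arbitrary lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the states attainable by the bilinear Schr\"odinger equation $i\dd_t\psi=-\Delta\psi+u(t)B\psi$ on a compact connected graph, with a single real control $u\in L^2$. Our assumptions allow multiple eigenvalues and require no lower bound on the distance between consecutive ones. We prove that the attainable set consists of all the normalized states in the reachable space of an associated linear system, if and only if $\Delta$ and $B$ have no common invariant subspace. On every graph, whatever the lengths of its edges, we obtain potentials for which this space is exactly $D(|\Delta|^{3/2})$. For potentials supported on one external edge, we give a necessary and sufficient condition for the global exact controllability in $D(|\Delta|^{s/2})$. On star graphs, it removes the exceptional lengths from two theorems of Duca, reaches the endpoint regularity for badly approximable ratios, and shows that his exponents cannot be lowered.
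\end{abstract}

\section{Introduction}

Let $\Gi$ be a compact connected metric graph with edges $e_1,\dots,e_N$ of lengths $L_1,\dots,L_N$. A particle confined to $\Gi$ is described by an element of the unit sphere $\Sp$ of $\Hi=L^2(\Gi,\C)$. Under an external field of fixed profile and adjustable intensity, it obeys the bilinear Schr\"odinger equation
\begin{equation}\label{BSE}\tag{BSE}
\begin{cases}
i\dd_t\psi(t)=A\psi(t)+u(t)B\psi(t),\qquad t\in(0,T),\\
\psi(0)=\psi_0.
\end{cases}
\end{equation}
Here $A=-\Delta$ carries Neumann--Kirchhoff conditions at the internal vertices, and a Dirichlet or a Neumann condition at each external vertex (a vertex of degree one). The operator $B$ is bounded and symmetric; in our applications it is the multiplication by a real potential $\mu$. The control is $u\in L^2((0,T),\R)$ and $\G_T^u$ denotes the unitary propagator. We write $H^s_\Gi=D(A^{s/2})$ and $H^s=\prod_jH^s(e_j,\C)$.

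Exact controllability in $\Hi$ is ruled out by the theorem of Ball, Marsden and Slemrod \cite{BMS}. Approximate controllability has been obtained by Lyapunov techniques \cite{Ne1} and by averaging and Lie--Galerkin methods \cite{BCCS,BCS,Ch}.

On the Dirichlet interval, Beauchard \cite{Be} recovered exact controllability in spaces of more regular states. Beauchard and Laurent \cite{BL} identified $H^3_\Gi$ as the natural space and proved local exact controllability there. We refer to \cite{BM} for potentials whose linearized system misses some directions, and to \cite{MN,Ne1} for global results.

The circle has double eigenvalues, so that a single control cannot solve the usual moment problem. Boussa\"id and Duca \cite{BD} split the eigenvalues by adding a magnetic term. Buffe, Duca and Robert \cite{BDR} and Nersesyan \cite{Ne2} keep the Laplacian and use five controls; their results hold in small time and for nonlinear equations.

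On general graphs, the closest results are those of Duca \cite{D1,D2}. The main theorem of \cite{D1} requires simple eigenvalues with a quantitative separation, a polynomial lower bound on the coupling of each mode with the ground state, and a non-resonance condition. It is applied to star graphs with lengths in the set $\AL(N)$, which means that $1,L_1,\dots,L_N$ are linearly independent over $\Q$ and that the ratios $L_i/L_j$ are algebraic. Outside an unspecified exceptional subset of $\AL(N)$, global exact controllability is stated in $H^{4+\epsilon}_\Gi$ for Dirichlet conditions and in $H^{5+\epsilon}_\Gi$ for Neumann conditions \cite[Theorems 1.3 and 1.4]{D1}. For equal lengths, only controllability in an invariant subspace is considered.

\vspace{4mm}
\noindent{\bf\underline{Novelties of the work: Arbitrary graphs and arbitrary lengths}}
\vspace{2mm}

\noindent
Our first aim is to remove every condition on the shape of the graph and on its lengths, and to find the attainable set exactly.

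\begin{defi}
The attainable set from $\psi\in\Sp$ is $\RR(\psi)=\{\G_T^u\psi:\ T>0,\ u\in L^2((0,T),\R)\}$. The \eqref{BSE} is globally exactly controllable in $H^s_\Gi$ when $H^s_\Gi\cap\Sp\subseteq\RR(\psi)$ for every $\psi\in H^s_\Gi\cap\Sp$. The couple $(A,B)$ is irreducible when $0$ and $I$ are the only orthogonal projectors commuting with $B$ and with all the $e^{itA}$.
\end{defi}

Irreducibility is necessary for any kind of global controllability, because $\|Q\psi(t)\|_{L^2}$ is conserved for each such projector $Q$.

At a vertex $v$ of degree $n(v)$, we number the incident ends of edges from $1$ to $n(v)$, a loop being counted twice. We denote by $\dd_jf(v)$ and $\dd_j^2f(v)$ the derivatives of $f$ along the $j$-th end, oriented away from $v$.

\begin{defi}
Let $\PP$ be the space of real $\mu\in H^3$ that are continuous on $\Gi$ and satisfy $\sum_j\dd_j\mu(v)=0$ at every vertex which is not a Dirichlet one. An external vertex is {\it active} when $\mu'$ does not vanish there. An internal vertex $v$ is {\it active} when $\C^{n(v)}$ is spanned by $(1,\dots,1)$ and by the vectors
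$$\big(a\,\dd_j^2\mu(v)+2b_j\,\dd_j\mu(v)\big)_{j\leq n(v)},\qquad a,b_j\in\C,\quad \textstyle\sum_jb_j=0.$$
We also set $x_0=L_1/3$ and fix a real even $\rho\in C_c^\infty((-x_0,x_0))$ equal to $1$ near $0$. We call $\Theta$ the potential equal to $\rho(x-x_0)(x-x_0)^2\log|x-x_0|$ on $e_1$ and to $0$ on the other edges.
\end{defi}

The conditions defining $\PP$ ensure that $B$ preserves $D(A)$, as is assumed in \cite{D1}.

\begin{theorem}\label{allgraphs}
Let $\Gi$ be a compact connected graph with arbitrary lengths and let $B$ be the multiplication by $\mu$. Assume one of the following.
\begin{enumerate}
\item $\mu\in\PP$, all the internal vertices are active, and some Dirichlet vertex is active.
\item $\Gi$ has no Dirichlet vertex, $\mu\in\Theta+\PP$, and all the internal vertices are active.
\item $\Gi$ is a tree with Dirichlet conditions, $\mu\in\PP$, and at most one external vertex is not active.
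\item $\Gi$ is a tree with Neumann conditions, $\mu\in H^2$ is real and continuous on $\Gi$, and at most one external vertex is not active.
\end{enumerate}
Let $r=3$ in the first three cases and $r=2$ in the last one. Then
\begin{equation}\label{exact}
\RR(\psi)=H^r_\Gi\cap\Sp,\qquad\forall\psi\in H^r_\Gi\cap\Sp,
\end{equation}
if and only if $(A,B)$ is irreducible. Moreover, \eqref{exact} holds with $r=3$ for all $\mu$ in an open dense subset of $\PP$ when $\Gi$ has a Dirichlet vertex, and of $\Theta+\PP$ when it has none.
\end{theorem}

By \eqref{exact}, global exact controllability holds in $H^s_\Gi$ precisely for $s\geq r$. Irreducibility is easy to check with Lemma \ref{irred}. For instance, let $\Gi$ be a star graph with $N\geq2$ edges, each parametrized from its external vertex, and let
\begin{equation}\label{example}
\mu(x)=c_j(x-L_j)^2\ \text{ on }e_j,\qquad c_1,\dots,c_N\in\R\ \text{ pairwise distinct}.
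\end{equation}
Then \eqref{exact} holds for all lengths, including equal ones, with $r=3$ for Dirichlet conditions and $r=2$ for Neumann conditions. The second case of the theorem contains the circle, where one control is therefore enough in large time.

\vspace{4mm}
\noindent{\bf\underline{Novelties of the work: Potentials acting on one edge}}
\vspace{2mm}

\noindent
When the field acts on a single edge, as in \cite{D1}, the lengths do matter. Let the coordinate $0$ of $e_1$ be an external vertex $v_1$. We consider real potentials vanishing outside $e_1$, such that $\mu\in H^r(e_1)$, $\mu^{(i)}(L_1)=0$ for $0\leq i<r$, and
\begin{equation}\label{oneedge}
\begin{cases}
r=3,\quad\mu'(0)\neq0,&\text{if $v_1$ is a Dirichlet vertex},\\
r=4,\quad\mu'(0)=0,\quad\mu'''(0)\neq0,\qquad&\text{if $v_1$ is a Neumann vertex}.
\end{cases}
\end{equation}
Both potentials of \cite[Theorems 1.3 and 1.4]{D1} are of this type: they are $(x-L_1)^4$ and the primitive of $30x(x-L_1)^4$ vanishing at $L_1$.

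Let $\lambda_k=\omega_k^2$, with $\omega_k\geq0$, be the ordered eigenvalues of $A$, and let $(\phi_k)_{k\in\N^*}$ be a corresponding real orthonormal basis. On $e_1$, the function $\phi_k$ equals $a_k\sin(\omega_kx)$ or $a_k\cos(\omega_kx)$. We set
$$\kappa_k=|a_k|\prod_{l\neq k}\min\{1,|\lambda_k-\lambda_l|\},\qquad\qquad \hat f(x)=\int_\R f(t)e^{ixt}dt.$$

\begin{theorem}\label{edge}
Let $\Gi$ be a compact connected graph with arbitrary lengths and let $\mu$ be as in \eqref{oneedge}. If some eigenfunction vanishes on $e_1$, then $(A,B)$ is not irreducible. Otherwise, $\RR(\psi)=X\cap\Sp$ for every $\psi\in X\cap\Sp$, where, for any large enough $T$,
$$X=\Big\{\sum_{k\in\N^*}\frac{a_k\hat f(\lambda_k)}{\max\{1,\omega_k\}^{r}}\,\phi_k\ :\ f\in L^2((0,T),\C)\Big\}.$$
In this case $X$ contains every eigenfunction, and the \eqref{BSE} is globally exactly controllable in $H^s_\Gi$ if and only if $\inf_kk^{s-r}\kappa_k>0$.
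\end{theorem}

On a star graph with Dirichlet (resp.\ Neumann) conditions at all the external vertices, let $Z_j$ be the set of positive zeros of $\omega\mapsto\sin(\omega L_j)$ (resp.\ $\cos(\omega L_j)$). For $\theta\geq1$, we consider the condition
\begin{equation}\label{dioph}\tag{$D_\theta$}
\exists c>0:\qquad|y-y'|\geq c\,y^{-\theta},\qquad\forall y\in Z_i,\ y'\in Z_j,\quad i,j\in\{2,\dots,N\},\ i\neq j.
\end{equation}

\begin{theorem}\label{star}
Let $\Gi$ be such a star graph with $N\geq3$ and let $\mu$ be as in \eqref{oneedge}.
\begin{enumerate}
\item The \eqref{BSE} is globally exactly controllable in some $H^s_\Gi$ if and only if \eqref{dioph} holds for some $\theta$.
\item If \eqref{dioph} holds for all $\theta>1$, it is globally exactly controllable in $H^s_\Gi$ for all $s>r+1$. If $(D_1)$ holds, it is so in $H^{r+1}_\Gi$.
\item For almost all lengths, and for all lengths in $\AL(N)$, it is not globally exactly controllable in $H^s_\Gi$ when $s<r+1$.
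\end{enumerate}
\end{theorem}

For Dirichlet conditions, the first point asks that no ratio $L_i/L_j$ with $2\leq i<j$ be rational or a Liouville number. Condition \eqref{dioph} holds for all $\theta>1$ for almost all lengths and, by Roth's theorem, whenever these ratios are algebraic irrationals. Condition $(D_1)$ holds when they are badly approximable, for instance quadratic irrationals. Thus \cite[Theorems 1.3 and 1.4]{D1} are valid without exceptional set, without linear independence and without any condition on $L_1$, and their exponents $4$ and $5$ cannot be lowered.

The three theorems follow from an abstract one, Theorem \ref{main}. Its proof starts, in the spirit of Coron's return method \cite{Co}, by linearizing around a superposition of many eigenstates. Each of them feeds a given high energy level through a different frequency of $u$, so that one control does the work of several. The finitely many missing directions are then recovered by Lie brackets.

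We do not estimate the control time. On graphs with cycles and no Dirichlet vertex, Theorem \ref{allgraphs} needs the singular term $\Theta$. We also point out that Theorem \ref{main} does not contain the abstract statement \cite[Theorem 2.3]{D1} for every bounded $B$, since the assumptions on the range of $B$ differ; see also Remark \ref{wp}.

\vspace{4mm}
\noindent{\bf\underline{Scheme of the work}}
\vspace{2mm}

\noindent
Section \ref{setting} contains the assumptions, the well-posedness and Theorem \ref{main}.

\noindent
Section \ref{moments} solves the moment problems, and Section \ref{proofmain} proves Theorem \ref{main}.

\noindent
Section \ref{general} proves Theorem \ref{allgraphs}, and Section \ref{sectionedge} proves Theorems \ref{edge} and \ref{star}.

\noindent
Appendix \ref{appA} treats approximate controllability, and Appendix \ref{appB} collects two spectral lemmas.

\section{The bilinear Schr\"odinger equation on compact graphs}\label{setting}

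\subsection{Preliminaries}

Scalar products are antilinear in the first argument, and $\|\psi\|_{(s)}=\|(1+A)^{s/2}\psi\|_{L^2}$. We denote by $\Pi_\lambda$ the orthogonal projector onto $\ker(A-\lambda)$, and by $\pi_n$ the one onto $V_n=\spn\{\phi_1,\dots,\phi_n\}$. We set $V=\bigcup_nV_n$.

We use the following standard facts \cite{BK}. The eigenvalue $\lambda_1$ is simple, and $\phi_1$ vanishes only at the Dirichlet vertices. The number of $\omega_k\leq\omega$ is $\pi^{-1}\omega\sum_jL_j+O(1)$. Hence $1+\lambda_k\asymp k^2$, and there is $\MM\in\N^*$ such that
\begin{equation}\label{count}
\text{each closed interval of length $2$ contains at most $\MM$ of the $\omega_k$ and at most $\MM$ of the $\lambda_k$.}
\end{equation}
It follows that, for fixed $D$ and large $n$, the interval $[n-D,n+D]$ contains at most $\MM$ eigenvalues. In particular, the sequence $\lambda_{k+1}-\lambda_k$ is unbounded. Since $\phi_k$ is sinusoidal on each edge,
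\begin{equation}\label{sup}
\|\phi_k\|_{L^\infty}+k^{-1}\|\phi_k'\|_{L^\infty}\leq C.
\end{equation}
Finally, by Dirichlet's simultaneous approximation theorem, there are $t_n\to+\infty$ such that $e^{-it_n\lambda_k}\to1$ for every $k$. We refer to this fact as {\it recurrence}.

Let $r>0$ and let $g_1,\dots,g_p\in\Hi$ be real functions with $|\la\phi_k,g_j\ra|\leq Ck^{-r}$. We define
\begin{equation}\label{defX}
X=\Big\{\sum_{j=1}^ph_j(A)g_j\ :\ h=(h_1,\dots,h_p)\in H^\MM(\R,\C^p)\Big\}
\end{equation}
and we give it the quotient norm. By \eqref{count}, we have $\sum_k|h(\lambda_k)|^2\leq C\|h\|^2_{H^1}$. Thus $X$ is a Hilbert space, continuously embedded in $H^r_\Gi$. It is stable under complex conjugation, and $e^{itA}$ is a strongly continuous group on it. The space $V\cap X$ is dense in $X$, because compactly supported $h$ are dense in $H^\MM$. Lemma \ref{interp} below shows that $X$ is the set of states reached from $0$, in large time, by the linear system
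$$i\dd_tz=Az+\sum_{j=1}^pf_j(t)g_j,\qquad f_j\in L^2((0,T),\C).$$

\begin{assI}
For every $R>0$, there is an eigenvalue $\nu>R$ such that $\Pi_\nu B\phi_1\neq0$ and $(\nu,\nu+R]$ contains no eigenvalue.
\end{assI}

\begin{assII}
The operator $B$ commutes with complex conjugation. There are $r$ and $g_1,\dots,g_p$ as above, and a bounded linear map $\ell=(\ell_1,\dots,\ell_p):H^r_\Gi\to\C^p$, with the following properties.
\begin{enumerate}
\item The space $X$ contains $V$.
\item The operator $B_0:\psi\mapsto B\psi-\sum_j\ell_j(\psi)g_j$ is bounded from $H^r_\Gi$ to $X$.
\item For every $k_0$, the vectors $\ell(\phi_k)$ with $k\geq k_0$ span $\C^p$.
\end{enumerate}
\end{assII}

\subsection{Well-posedness}

Controls are extended by zero outside their interval. For $u,f\in L^2((0,T),\R)$, we set
$$W^u=e^{iTA}\G_T^u,\qquad B(t)=e^{itA}Be^{-itA},\qquad B_f=\int_\R f(t)B(t)\,dt.$$
The operator $W^u$ does not change when $T$ is increased, and $W^{u+f}=W^fW^u$ when $f$ is supported after $u$. We also have $B_f\phi_k=\hat f(A-\lambda_k)B\phi_k$. When $B$ commutes with conjugation, the equation is reversible:
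\begin{equation}\label{reverse}
\G_T^u\psi=\varphi\quad\Longleftrightarrow\quad\G_T^{u(T-\cdot)}\overline\varphi=\overline\psi.
\end{equation}
The next statement is a version of the regularizing effect of \cite{BL}.

\begin{prop}\label{well}
Under Assumptions II, the map $u\mapsto W^u-I$ is smooth from $L^2((0,T),\R)$ to $L(H^r_\Gi,X)$, and its differential at $0$ is $f\mapsto-iB_f$. Each $\G_T^u$ is an isomorphism of $X$.
\end{prop}

\begin{proof}
The function $\varphi(t)=e^{itA}\psi(t)$ solves $\varphi+iK_u\varphi=\psi_0$, where $K_u\varphi(t)=\int_0^tu(\tau)B(\tau)\varphi(\tau)d\tau$. For $\varphi\in C^0([0,T],H^r_\Gi)$, we have
$$K_u\varphi(t)=\int_0^tu(\tau)e^{i\tau A}B_0e^{-i\tau A}\varphi(\tau)d\tau+\sum_j\widehat{{\bf 1}_{(0,t)}f_j}(A)g_j,\qquad f_j(\tau)=u(\tau)\ell_j\big(e^{-i\tau A}\varphi(\tau)\big).$$
Now $\|\hat f\|_{H^\MM}\leq C_T\|f\|_{L^2}$ for $f$ supported in $[0,T]$. Hence $K_u$ maps $C^0([0,T],H^r_\Gi)$ into $C^0([0,T],X)$, with norm at most $C_T\|u\|_{L^2}$. Solving on successive subintervals where $\|u\|_{L^2}$ is small, we see that $I+iK_u$ is invertible on $C^0([0,T],H^r_\Gi)$. As $K_u$ is linear in $u$, the formula $\varphi-\psi_0=-iK_u(I+iK_u)^{-1}\psi_0$ gives the first claim. Thus $\G_T^u$ is bounded on $X$, and so is its inverse by \eqref{reverse}.
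\end{proof}

\subsection{Abstract global exact controllability result}

\begin{theorem}\label{main}
Let $\Gi$ be a compact connected graph and let $(A,B)$ satisfy Assumption I and Assumptions II. Then
$$\RR(\psi)=X\cap\Sp,\qquad\forall\psi\in X\cap\Sp,$$
if and only if $(A,B)$ is irreducible. Consequently, the \eqref{BSE} is globally exactly controllable in $H^s_\Gi$ if and only if $(A,B)$ is irreducible and $H^s_\Gi\subseteq X$.
\end{theorem}

The proof is given in Section \ref{proofmain}.

\section{Trigonometric moment problems}\label{moments}

We fix a partition of unity $\chi_n=\chi(\cdot-n)$, $n\in\Z$, with $\chi\in C_c^\infty((-1,1),\R)$.

\subsection{Moment problems without gap}

The following lemma is a form of the generalized Ingham theorems of \cite{AM,BKL}. As we do not need the optimal time, it has a short proof.

\begin{lemma}\label{interp}
Let $\Lambda\subset\R$ have at most $K\geq1$ points in each closed interval of length $2$.
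\begin{enumerate}
\item For every integer $m\geq K$, there is a bounded operator $E:H^K(\R)\to H^m(\R)$ with $Eh=h$ on $\Lambda$.
\item There is $T_0$ such that, for every $h\in H^K(\R)$ and every interval $J$ of length $T_0$, some $f\in L^2(J,\C)$ satisfies $\hat f=h$ on $\Lambda$. If $\Lambda=-\Lambda$ and $h(-x)=\overline{h(x)}$, then $f$ can be chosen real.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_n$ be the Lagrange polynomial of $h$ at the points of $\Lambda\cap[n-1,n+1]$, or $0$ if there are none. Its coefficients in Newton's form are divided differences of order at most $K-1$. They are bounded by $\|h\|_{C^{K-1}([n-1,n+1])}\leq C\|h\|_{H^K(n-1,n+1)}$. Hence $Eh=\sum_n\chi_nP_n$ proves the first point.

Take $m=K+1$ and define $S_\tau\hat f=\widehat{{\bf 1}_{(-\tau,\tau)}f}$. The operator $R=(I-S_\tau)E$ has norm $O(1/\tau)$ on $H^K(\R)$, so $I-R$ is invertible for large $\tau$. If $h_1=(I-R)^{-1}h$, then $S_\tau Eh_1=Eh_1-Rh_1$ coincides on $\Lambda$ with $h_1-Rh_1=h$. This solves the problem for $J=(-\tau,\tau)$. For a translate $t_0+(-\tau,\tau)$, we apply the result to $e^{-it_0x}h$. Under the symmetry hypothesis, $\overline f$ is also a solution, and we take $\re f$.
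\end{proof}

For $\alpha\in\R$ and $z\in\C$, we introduce the operators
\begin{equation}\label{generators}
B^{[\alpha]}=\sum_\lambda\Pi_{\lambda+\alpha}B\,\Pi_\lambda,\qquad\qquad Y_{\alpha,z}=-i\big(zB^{[\alpha]}+\overline zB^{[-\alpha]}\big),
\end{equation}
where the sum runs over the distinct eigenvalues. They preserve $V$ and are bounded on every $H^s_\Gi$. Each $Y_{\alpha,z}$ is skew-symmetric, and it preserves $V_n$ as soon as $\lambda_{n+1}-\lambda_n>|\alpha|$.

\begin{coro}\label{match}
Let $\alpha$, $z$ and $n$ be given. Every sufficiently long interval supports a real $f\in L^2$ such that $-iB_f=Y_{\alpha,z}$ on $V_n$.
\end{coro}

\begin{proof}
Apply Lemma \ref{interp} to $\Lambda=\{\pm(\lambda_k-\lambda_j):k\geq1,\ j\leq n\}$ and to $h(x)=z\eta(x-\alpha)+\overline z\eta(x+\alpha)$. Here $\eta\in C_c^\infty(\R)$ is real and even, $\eta(0)=1$, and $\eta$ vanishes at the nonzero points of $\Lambda\pm\alpha$.
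\end{proof}

\subsection{Control of the high frequencies}

\begin{prop}\label{high}
Under Assumptions II, there are a real state $\psi_*\in V\cap\Sp$, a time $T_*$, an integer $n_0$ and $\delta\in(0,1)$ with the following property. If $\|\varphi-\psi_*\|_{(r)}<\delta$, $T\geq T_*$ and $n\geq n_0$, then the map
\begin{equation}\label{onto}
f\in L^2((0,T),\R)\longmapsto(I-\pi_n)B_f\varphi\in(I-\pi_n)X
\end{equation}
is surjective.
\end{prop}

\begin{proof}
{\bf 1) Choice of the state.} Let $q=(\MM+1)p$. By the third point of Assumptions II, we can choose successively $k_1<\dots<k_q$ so that $\theta_i=\lambda_{k_i}$ and $c_i=\ell(\phi_{k_i})$ have two properties. First, $\theta_{i+1}\geq2\theta_i+3$. Second, each of the $\MM+1$ blocks $(c_1,\dots,c_p)$, $(c_{p+1},\dots,c_{2p}),\dots$ is a basis of $\C^p$. The first property implies that the differences $\theta_{i'}-\theta_i$ with $i\neq i'$ are at mutual distance at least $3$. We set $\psi_*=q^{-1/2}\sum_i\phi_{k_i}$. Then
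\begin{equation}\label{split}
B_f\psi_*=q^{-1/2}\mathcal Lf+\int_0^Tf(t)e^{itA}B_0e^{-itA}\psi_*\,dt,\qquad\mathcal Lf=\sum_{j=1}^p\sum_{i=1}^qc_{i,j}\,\hat f(A-\theta_i)g_j.
\end{equation}

\smallskip\noindent
{\bf 2) A non-resonant block for each frequency.} Choose $m_0>2\theta_q+1$ so large that, for every integer $m\geq m_0$, at most $\MM$ eigenvalues lie within distance $\theta_q+1$ of $m$. We say that $i$ is resonant for $m$ if
$$|\lambda-\theta_{i'}+\theta_i-m|\leq1\qquad\text{for some eigenvalue $\lambda$ and some }i'\neq i.$$
Only the eigenvalues just mentioned can appear here, and each of them does so for at most one couple $(i,i')$. Thus at most $\MM$ indices are resonant, and one of the blocks, with set of indices $I_m$, contains none of them.

\smallskip\noindent
{\bf 3) The range of $\mathcal L$.} The set $\Lambda=\{\pm(\lambda_k-\theta_i):k\geq1,\ i\leq q\}$ satisfies the hypothesis of Lemma \ref{interp} with $K=2q\MM$. Let $T_*$ be the corresponding time. Take $\xi=\sum_jh_j(A)g_j\in X$. By the first point of the lemma, applied to the spectrum, we may assume that $h\in H^K(\R,\C^p)$. For $m\geq m_0$, we write $\chi_mh=\sum_{i\in I_m}h_{m,i}\,c_i$ with scalar functions $h_{m,i}$ supported in $[m-1,m+1]$. We define
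$$F_+(x)=\sum_{m\geq m_0}\sum_{i\in I_m}h_{m,i}(x+\theta_i),\qquad\qquad F(x)=F_+(x)+\overline{F_+(-x)}.$$
Only finitely many bases occur and the supports have bounded overlap, so $F\in H^K(\R)$. Lemma \ref{interp} provides $f\in L^2((0,T_*),\R)$ with $\hat f=F$ on $\Lambda$. Since $F_+$ is supported in $(\theta_q,+\infty)$, we have $F=F_+$ on $[-\theta_q,+\infty)$. Thus, for every eigenvalue $\lambda$,
$$\sum_{i'=1}^q\hat f(\lambda-\theta_{i'})c_{i'}=\sum_{m\geq m_0}\sum_{i\in I_m}\sum_{i'=1}^qh_{m,i}(\lambda-\theta_{i'}+\theta_i)c_{i'}=\sum_{m\geq m_0}\chi_m(\lambda)h(\lambda),$$
because the terms with $i'\neq i$ vanish by the choice of $I_m$. Hence $\xi-\mathcal Lf$ is a combination of the $\phi_k$ with $\lambda_k\leq m_0$, and the range of $\mathcal L$ has finite codimension in $X$.

\smallskip\noindent
{\bf 4) Conclusion.} The integral in \eqref{split} has a continuous $X$-valued kernel, so it is a compact operator of $f$. If the range of a bounded operator has finite codimension, then it is closed, and the codimension remains finite under compact perturbations \cite[Chapter IV, Section 5]{Ka}. Since $V$ is dense in $X$, the range of $f\mapsto B_f\psi_*$ and some $V_{n_0}$ together span $X$. This gives \eqref{onto} for $\varphi=\psi_*$, $T=T_*$ and $n=n_0$. Surjectivity is an open condition, and the operator \eqref{onto} depends continuously on $\varphi\in H^r_\Gi$ by Proposition \ref{well}. Increasing $T$ or $n$ preserves surjectivity.
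\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\subsection{The Lie algebra of the transitions}

Let $\mathfrak a$ be the real Lie algebra generated by the operators $Y_{\alpha,z}$ of \eqref{generators}. Such operators are the basis of the methods of \cite{BCCS,BCS,Ch}. The point of the next lemma is that one bracket isolates the projector $P=\pi_1$ onto the ground state, after which resonances no longer matter. We denote by $\mathfrak u(V_n)$ the space of skew-symmetric operators on $V_n$, extended by zero on $V_n^\perp$.

\begin{lemma}\label{lie}
Let $(A,B)$ be irreducible and satisfy Assumption I. Let $n\in\N^*$.
\begin{enumerate}
\item There is a symmetric operator $P_n$ commuting with $A$, such that $iP_n\in\mathfrak a$ and $P_n=P$ on $V_n$.
\item The real Lie algebra generated by $\mathfrak a$ and $iP$ contains $\mathfrak u(V_n)$.
\item Every element of $\mathfrak u(V_n)$ coincides on $V_n$ with an element of $\mathfrak a$.
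\end{enumerate}
\end{lemma}

\begin{proof}
{\bf 1)} Take $\nu$ from Assumption I with $R>\lambda_n$, and let $\alpha=\nu-\lambda_1$. Then $B^{[-\alpha]}$ vanishes on $V_n$. Also $B^{[\alpha]}\phi_k=0$ for $2\leq k\leq n$, since $\lambda_k+\alpha\in(\nu,\nu+R]$. Therefore
$$P_n=\|\Pi_\nu B\phi_1\|_{L^2}^{-2}\,\big[B^{[-\alpha]},B^{[\alpha]}\big]$$
equals $P$ on $V_n$. It preserves every eigenspace, and $iP_n$ is a real multiple of $[Y_{\alpha,1},Y_{\alpha,i}]$.

\smallskip\noindent
{\bf 2)} Let $\mathfrak b$ be the algebra in question and let $\mathfrak g=\mathfrak b+i\mathfrak b$. This complex Lie algebra is stable under adjoints, and $\mathfrak b$ is its skew-symmetric part. For $Y,Z\in\mathfrak g$, the identities
$$YP=\la\phi_1,Y\phi_1\ra P+\tfrac12\big([P,[P,Y]]-[P,Y]\big),\qquad YZP=[Y,ZP]P+\la\phi_1,Y\phi_1\ra ZP$$
show that $YP$ and $YZP$ belong to $\mathfrak g$. By induction, $B^{[\alpha_1]}\cdots B^{[\alpha_m]}P\in\mathfrak g$ for all $\alpha_1,\dots,\alpha_m$.

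Each vector $B^{[\alpha_1]}\cdots B^{[\alpha_m]}\phi_1$, with $m\geq0$, lies in an eigenspace. The closure of their span is invariant under $e^{itA}$. It is also invariant under $B$, because $B\phi=\sum_\alpha B^{[\alpha]}\phi$ for an eigenfunction $\phi$. By irreducibility, the span is dense. As the eigenspaces have finite dimension, it equals $V$. Thus $\mathfrak g$ contains all the operators $\la\phi_1,\cdot\ra\phi_k$. Taking adjoints and brackets, it contains all the $\la\phi_j,\cdot\ra\phi_k$.

\smallskip\noindent
{\bf 3)} Write the given element as a Lie polynomial in $iP$ and in some $Y_{\alpha,z}$. Its evaluation on $V_n$ only involves vectors of some $V_m$. Replacing $P$ by $P_m$ does not change the result.
\end{proof}

\subsection{Density and interior of the attainable sets}

In this subsection, $(A,B)$ is irreducible and satisfies Assumption I and Assumptions II. We regard $X$ as a real Hilbert space, so that $X\cap\Sp$ is a smooth hypersurface of $X$. With the notation of Proposition \ref{high}, let
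$$\OO=\big\{\varphi/\|\varphi\|_{L^2}\ :\ \varphi\in X,\ \|\varphi-\psi_*\|_{(r)}<\delta\big\}.$$
This subset of $X\cap\Sp$ is stable under conjugation. It is open for the topology of $H^r_\Gi$, hence for that of $X$. Each $\OO\cap V_n$ is connected, being the radial projection of a convex set. The map \eqref{onto} is surjective for every $\varphi\in\OO$. By Proposition \ref{well} and by the approximate controllability in $H^r_\Gi$ (Proposition \ref{approx}),
\begin{equation}\label{enter}
\RR(\psi)\cap\OO\neq\emptyset,\qquad\forall\psi\in X\cap\Sp.
\end{equation}

\begin{lemma}\label{tail}
For every $\varphi\in\OO$, there is $u\in L^2((0,T_*),\R)$ such that $W^u\varphi\in\OO\cap V$. In particular, every state of $X\cap\Sp$ can be steered exactly into $V$.
\end{lemma}

\begin{proof}
The map $u\mapsto(I-\pi_{n_0})W^u\varphi\in(I-\pi_{n_0})X$ is a submersion at $0$, and $(I-\pi_{n_0})V$ is dense in the target space. Hence $W^u\varphi\in V$ for some arbitrarily small $u$, and $W^u\varphi\in\OO$ when $u$ is small. The second claim follows from \eqref{enter}.
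\end{proof}

\begin{prop}\label{dense}
For every $\psi\in X\cap\Sp$, the closure $\FF$ of $\RR(\psi)$ in $X$ contains $\OO\cap V$.
\end{prop}

\begin{proof}
The set $\FF$ is invariant under every $\G_T^u$. By recurrence, $\FF\cap V$ is invariant under $e^{itA}$ for all $t\in\R$. Therefore
\begin{equation}\label{back}
\varphi\in\FF,\quad W^u\varphi\in V\qquad\Longrightarrow\qquad W^u\varphi\in\FF.
\end{equation}
Together with \eqref{enter} and Lemma \ref{tail}, this shows that $\FF\cap\OO\cap V\neq\emptyset$.

We say that $Y\in\mathfrak a$ is tangent if, for every $\varphi\in\FF\cap\OO\cap V$, the curve $e^{tY}\varphi$ stays in $\FF$ as long as it stays in $\OO$, in both directions of time. Let $Y=Y_{\alpha,z}$. There are arbitrarily large $n\geq n_0$ such that $Y$ preserves $V_n$. For such $n$, Corollary \ref{match} gives $T\geq T_*$ and $f\in L^2((0,T),\R)$ with $-iB_f=Y$ on $V_n$. Let $\varphi\in\FF\cap\OO\cap V_n$. The map $u\mapsto(I-\pi_n)W^u\varphi$ vanishes at $0$, is a submersion there, and its differential vanishes on $f$. Its zero set thus contains a smooth curve $u_\varepsilon=\varepsilon f+O(\varepsilon^2)$. By \eqref{back},
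$$W^{u_\varepsilon}\varphi=\varphi+\varepsilon Y\varphi+O(\varepsilon^2)\in\FF\cap V_n$$
for small $\varepsilon$ of either sign.

We now use Nagumo's theorem \cite{Na}. Let $F$ be relatively closed in an open set $U\subseteq\R^d$, and let $Y$ be a smooth vector field with $\dist(x+\varepsilon Y(x),F)=o(\varepsilon)$ at each $x\in F$. Then the trajectories issued from $F$ stay in $F$ as long as they stay in $U$. Taking for $U$ the open cone over $\OO\cap V_n$, we find that every $Y_{\alpha,z}$ is tangent.

Finitely many $Y_{\alpha,z}$ preserve a common, arbitrarily large, $V_n$. In that space we have the product formulas
\begin{equation}\label{trotter}
e^{t(Y+Z)}=\lim_{m\to\infty}\big(e^{\frac tmY}e^{\frac tmZ}\big)^m,\qquad e^{t^2[Y,Z]}=\lim_{m\to\infty}\big(e^{\frac tmY}e^{\frac tmZ}e^{-\frac tmY}e^{-\frac tmZ}\big)^{m^2}.
\end{equation}
For small $t$, the corresponding broken trajectories issued from a point of $\OO\cap V_n$ remain in $\OO$. As $\FF$ is closed, sums and brackets of tangent elements are tangent. So every element of $\mathfrak a$ is tangent.

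By the third point of Lemma \ref{lie}, the set $\FF\cap\OO\cap V_n$ is then open in $\OO\cap V_n$. It is also closed there, and it is not empty for large $n$. We conclude by connectedness.
\end{proof}

The next proof adapts the classical maximal rank argument of finite-dimensional control theory \cite{Kr}.

\begin{prop}\label{interior}
For every $\psi\in X\cap\Sp$, the set $\RR(\psi)\cap\OO$ has nonempty interior in $X\cap\Sp$.
\end{prop}

\begin{proof}
Let $\TT(T,u)\subset X$ be the range of the differential at $u$ of the map $u\mapsto\G_T^u\psi$. It has finite codimension for some $(T,u)$: it suffices to steer $\psi$ into $\OO$ and then to apply the zero control during the time $T_*$. If $u$ is continued by $w\in L^2((0,T'),\R)$, then the new range contains $\G_{T'}^w\TT(T,u)$, so the codimension does not increase.

Choose $(T,u)$ such that $\TT=\TT(T,u)$ has minimal codimension. The space $\TT$ is closed. After a continuation given by Lemma \ref{tail}, we may assume that $\varphi=\G_T^u\psi\in V$. By minimality, the range after any further continuation $w$ equals $\G_{T'}^w\TT$. Varying $w$ in a direction $f$ supported after $w$, we obtain
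$$(W^w)^{-1}(-iB_f)W^w\varphi\in\TT.$$
Let $f_1,\dots,f_m$ be supported in successive intervals and let $Y_j=-iB_{f_j}$. We take $f=f_m$ and $w=\sum_{j<m}\varepsilon_jf_j$, so that $W^w=W^{\varepsilon_{m-1}f_{m-1}}\cdots W^{\varepsilon_1f_1}$. Differentiating once in each $\varepsilon_j$ at $0$ gives
$$\big[\cdots[[Y_m,Y_{m-1}],Y_{m-2}],\dots,Y_1\big]\varphi\in\TT.$$
By Corollary \ref{match}, the $Y_j$ can be made to agree with any prescribed generators of $\mathfrak a$ on an arbitrarily large $V_n$. Hence $\mathfrak a\varphi\subseteq\TT$. By Lemma \ref{lie}, the space $\TT$ contains every $\xi\in V$ with $\re\la\varphi,\xi\ra=0$. These vectors are dense in the tangent space of $X\cap\Sp$ at $\varphi$.

The endpoint map, with values in $X\cap\Sp$, is therefore a submersion at $u$, and $\RR(\psi)$ contains a neighborhood of $\varphi$. By \eqref{enter}, some propagator maps $\varphi$ into $\OO$. It is a homeomorphism of $X\cap\Sp$, and the claim follows.
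\end{proof}

\subsection{Global exact controllability}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{well} gives $\RR(\psi)\subseteq X\cap\Sp$ for $\psi\in X\cap\Sp$. If a nontrivial projector commutes with $A$ and $B$, then both its range and its kernel contain eigenfunctions, and these cannot be joined.

Let $(A,B)$ be irreducible and let $\psi^1,\psi^2\in X\cap\Sp$. By Proposition \ref{interior}, applied to $\overline{\psi^2}$, and by \eqref{reverse}, there is a nonempty open subset of $\OO$ all of whose points can be steered to $\psi^2$. This open set meets $V$. By Proposition \ref{dense}, it meets $\RR(\psi^1)$. Hence $\psi^2\in\RR(\psi^1)$. The last statement of the theorem follows because $\phi_1\in X\cap H^s_\Gi$.
\end{proof}

\section{Bilinear quantum systems on general graphs}\label{general}

\begin{proof}[Proof of Theorem \ref{allgraphs}]
We check the assumptions of Theorem \ref{main} with $X=H^r_\Gi$.

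\smallskip\noindent
{\bf 1) Decomposition of $B$.} Let $r=3$. For a vertex $v$ and $\xi\in\C^{n(v)}$, we define $g[v,\xi]$ by
$$\la\phi_k,g[v,\xi]\ra=(1+\lambda_k)^{-2}\sum_j\xi_j\dd_j\phi_k(v).$$
If $v$ is not a Dirichlet vertex, then $g[v,\xi]=0$ for constant $\xi$. For $f\in H^3\cap H^2_\Gi$ and $f_1=f-f''$, an integration by parts and the vertex conditions give
$$(1+\lambda_k)^2\la\phi_k,f\ra=\int_\Gi(\phi_kf_1+\phi_k'f_1')\,dx-\sum_v\sum_j\dd_j\phi_k(v)\,\dd_j^2f(v).$$
The couples $(1+\lambda_k)^{-1/2}(\phi_k,\phi_k')$ are orthonormal in $\Hi\times\Hi$. By Bessel's inequality, the function $f+\sum_vg[v,(\dd_j^2f(v))_j]$ belongs to $H^3_\Gi$, with norm at most $C\|f\|_{H^3}$. We take $f=\mu\psi$ with $\mu\in\PP$ and $\psi\in H^3_\Gi$. The term $\mu\psi''$ does not contribute, as it is continuous and vanishes at the Dirichlet vertices. Hence, up to a bounded operator on $H^3_\Gi$, the product $\mu\psi$ equals
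\begin{equation}\label{singular}
-\sum_vg\Big[v,\big(\psi(v)\dd_j^2\mu(v)+2\dd_j\psi(v)\dd_j\mu(v)\big)_j\Big].
\end{equation}

In the second case, we also have to treat $\Theta$. As in \cite{Ne2}, we write $\Theta\psi=\psi(x_0)\Theta+(\psi-\psi(x_0))\Theta$. We have $\Theta''\in L^2$ and $|\Theta'''(x)|\leq C|x-x_0|^{-1}$, so Leibniz's rule shows that the last term defines a bounded operator on $H^3_\Gi$. As a distribution, $\Theta'''$ is the principal value of $2\rho(x-x_0)/(x-x_0)$ plus a test function. Since $\Theta$ is even about $x_0$, it follows that
$$\la\phi_k,\Theta\ra=\phi_k(x_0)\big(2\pi\omega_k^{-3}+O(\omega_k^{-4})\big).$$
Thus $\Theta-2\pi g_0\in H^3_\Gi$, where $\la\phi_k,g_0\ra=(1+\lambda_k)^{-3/2}\phi_k(x_0)$. We then add $2\pi\psi(x_0)g_0$ to \eqref{singular}.

In the fourth case, we define $g_v$ by $\la\phi_k,g_v\ra=(1+\lambda_k)^{-1}\phi_k(v)$. For $f\in H^2$ continuous on $\Gi$, we have
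$$(1+\lambda_k)\la\phi_k,f\ra=\la\phi_k,f-f''\ra-\sum_v\phi_k(v)\sum_j\dd_jf(v).$$
So \eqref{singular} is replaced by $-\sum_v\psi(v)\big(\sum_j\dd_j\mu(v)\big)g_v$, up to a bounded operator on $H^2_\Gi$.

In all cases $B=B_0+\Sigma$, where $B_0$ is bounded on $H^r_\Gi$ and $\Sigma$ has finite rank. Let $g_1,\dots,g_p$ be a real basis of the range of $\Sigma$, and write $\Sigma\psi=\sum_j\ell_j(\psi)g_j$. The bound $|\la\phi_k,g_j\ra|\leq Ck^{-r}$ follows from \eqref{sup}. The forms $\ell_j$ are linearly independent. If a combination of them vanishes on all but finitely many $\phi_k$, then it equals $\la w,\cdot\ra$ for some $w\in V$. It also vanishes on the smooth functions supported away from the vertices and from $x_0$, so $w=0$. This proves the third point of Assumptions II.

\smallskip\noindent
{\bf 2) The identity $X=H^r_\Gi$.} Let $E_m=\spn\{\phi_k:|\lambda_k-m|\leq1\}$. We claim that there is $c>0$ such that, for all large integers $m$,
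\begin{equation}\label{obs}
\sum_j|\la g_j,\zeta\ra|^2\geq c\,m^{-r}\|\zeta\|_{L^2}^2,\qquad\forall\zeta\in E_m.
\end{equation}
Otherwise, there are unit vectors $\zeta\in E_m$, along a sequence $m\to\infty$, with $m^{r/2}\la g_j,\zeta\ra\to0$ for all $j$. Let $\omega=\sqrt m$. The data of $\psi$ at different points can be prescribed independently. Thus the range of $\Sigma$ contains all the $g[v,\xi]$ with $v$ active when $r=3$. It also contains $g_0$ in the second case, and $g_v$ for each active external vertex in the fourth case. By \eqref{count} and \eqref{sup}, we deduce the following limits.
\begin{itemize}
\item When $r=3$, $\omega^{-1}\dd_j\zeta(v)\to0$ for every active vertex $v$ and every $j$.
\item In the second case, $\zeta(x_0)\to0$.
\item In the fourth case, $\zeta(v)\to0$ at every active external vertex.
\end{itemize}
The frequencies $\omega_k$ occurring in $\zeta$ satisfy $\omega_k-\omega\to0$. On each edge, we therefore have, uniformly in $x$,
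$$\zeta=\alpha\cos(\omega x)+\beta\sin(\omega x)+o(1),\qquad\omega^{-1}\zeta'=-\alpha\sin(\omega x)+\beta\cos(\omega x)+o(1).$$
We call an edge {\it silent} if $(\alpha,\beta)\to0$. This happens as soon as $\zeta$ and $\omega^{-1}\zeta'$ tend to $0$ at one of its ends. We obtain three rules.
\begin{itemize}
\item[(a)] An edge ending at an active external vertex is silent.
\item[(b)] When $r=3$, if one edge at an active internal vertex is silent, then all of them are, by continuity of $\zeta$.
\item[(c)] In a tree, if all the edges but one at an internal vertex are silent, then so is the last one, by the Neumann--Kirchhoff conditions.
\end{itemize}
In the first case, (a) and (b) show that every edge is silent. In the third and fourth cases, we use (a) and (c), moving towards the exceptional external vertex, as is classical in the linear theory \cite{DZ}. In the second case, $\omega^{-1}\zeta'\to0$ at both ends of $e_1$. On this edge we find $\beta\to0$, $\alpha\sin(3\omega x_0)\to0$ and $\alpha\cos(\omega x_0)\to0$. Since $|\sin3t|+|\cos t|$ has a positive minimum, $e_1$ is silent, and (b) applies. In all cases every edge is silent, which contradicts $\|\zeta\|_{L^2}=1$ and proves \eqref{obs}.

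The same argument, with equalities in place of limits, shows that no eigenfunction with positive eigenvalue is orthogonal to all the $g_j$. The eigenvalue $0$ only occurs in the second and fourth cases, and constants are not orthogonal to $g_0$ or $g_v$. So the $\Pi_\lambda g_j$ span each eigenspace, and $V\subset X$.

Let $\xi\in H^r_\Gi$ and let $\xi_m$ be its projection on $E_m$. By \eqref{obs} and duality, for $m\geq m_1$ the vector $\xi_m$ is the projection on $E_m$ of some $\sum_jy_{m,j}g_j$ with $|y_{m,j}|\leq Cm^{r/2}\|\xi_m\|_{L^2}$. These coefficients are square summable, so $h_j=\sum_{m\geq m_1}y_{m,j}\chi_m\in H^\MM(\R)$. Moreover, $\sum_jh_j(A)g_j=\sum_{m\geq m_1}\chi_m(A)\xi$ differs from $\xi$ by an element of $V$. Thus $X=H^r_\Gi$, with equivalent norms by the open mapping theorem. Assumptions II are satisfied.

\smallskip\noindent
{\bf 3) Validation of Assumption I.} We regard $x_0$ as a vertex of degree two. By the first step, a normalized eigenfunction $\phi$ with eigenvalue $\omega^2>0$ satisfies
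\begin{equation}\label{asym}
\la B\phi_1,\phi\ra=\omega^{-r}\big(\gamma(\phi)+O(\omega^{-2})\big)+\la B_0\phi_1,\phi\ra,
\end{equation}
where $\gamma(\phi)$ is a fixed linear combination of the numbers $\phi(v)$ and $\omega^{-1}\dd_j\phi(v)$.

We have $B\phi_1\notin H^r_\Gi$. Indeed, in the first and third cases, $(\mu\phi_1)''=2\mu'\phi_1'\neq0$ at an active Dirichlet vertex. In the other cases $\phi_1$ is constant, and either $\mu\notin H^3$ or $\mu$ violates a Neumann condition. By \eqref{asym}, the form $\gamma$ cannot vanish on all these eigenfunctions. The last term of \eqref{asym} is $o(\omega^{-r})$, so Lemma \ref{isolated} yields Assumption I. Theorem \ref{main} now gives the equivalence between \eqref{exact} and irreducibility.

\smallskip\noindent
{\bf 4) Genericity.} A Dirichlet or internal vertex fails to be active only when the derivatives of $\mu$ at that vertex lie in an algebraic set. This set is proper. That is clear for a Dirichlet vertex. If $n(v)=2$, it suffices to take $\dd_1^2\mu(v)\neq\dd_2^2\mu(v)$. If $n=n(v)\geq3$, we take $(\dd_j\mu(v))_j=(1,\dots,1,1-n)$. Then $b_j\dd_j\mu(v)=c$ for all $j$ and $\sum_jb_j=0$ imply $c\,(n-1-\frac1{n-1})=0$, hence $b=0$, and $v$ is active by a dimension count. So all these vertices are active for $\mu$ in an open dense set.

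Let $\Phi=(\mu,|\mu'|)$. For a given edge, consider the following property: there are an open interval $J$ with closure inside the edge and a point $x\in J$, such that $\mu'\neq0$ on $\overline J$ and $\Phi(x)\notin\Phi(\Gi\setminus J)$. It is an open condition on $\mu$. It is also dense. After a small perturbation, $\mu'\neq0$ on some $\overline J$. The set $\Phi(\Gi\setminus J)$ is a finite union of rectifiable curves, so it has empty interior in $\R^2$. Small perturbations in $C_c^\infty(J)$ leave it unchanged, while they move $\Phi(x)$ over a whole neighborhood.

When the property holds on every edge, Lemma \ref{irred} applies, with $\Omega$ made of a small interval around the point $x$ of each edge. This completes the proof.
\end{proof}

\begin{remark}
The potential \eqref{example} falls under the third or the fourth case. At an interior point of an edge with $c_j\neq0$, the ratio $|\mu'|^2/\mu=4c_j$ determines the edge, and then $\mu$ determines the point. No eigenfunction vanishes on $N-1$ edges. Thus Lemma \ref{irred} gives the irreducibility.
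\end{remark}

\section{Potentials acting on one edge}\label{sectionedge}

\subsection{Proof of Theorem \ref{edge}}

\begin{proof}
An eigenfunction vanishing on $e_1$ lies in the kernel of $B$, so $(A,B)$ is not irreducible. We assume that there is none. Then $a_k\neq0$ for every $k$ and the eigenvalues are simple.

\smallskip\noindent
{\bf 1) Validation of Assumptions II.} We take $p=1$ and define $g$ by $\la\phi_k,g\ra=a_k\max\{1,\omega_k\}^{-r}$. The space \eqref{defX} contains $V$, and it is the space of the statement by Lemma \ref{interp}. For $\psi\in H^r_\Gi$ and $\lambda_k\geq1$, integrating by parts $r$ times gives
\begin{equation}\label{ipp}
\la\phi_k,B\psi\ra=\la\phi_k,g\ra\big(\ell(\psi)+C_\psi(\omega_k)\big),\qquad C_\psi(\omega)=(-1)^r\int_0^{L_1}(\mu\psi)^{(r)}(x)\cos(\omega x)dx.
\end{equation}
Here $\ell(\psi)=-2\mu'(0)\psi'(0)$ when $r=3$, and $\ell(\psi)=\mu'''(0)\psi(0)$ when $r=4$. In particular, $\ell(\phi_k)\neq0$ for every $k$.

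By Plancherel's identity, $\|C_\psi\|_{H^{\MM+1}(\R)}\leq C\|\psi\|_{(r)}$. Let $\mathcal E$ be the set of integers $m\geq2$ at distance at most $1$ from the spectrum, and let $h(x)=C_\psi(\sqrt x)\sum_{m\in\mathcal E}\chi_m(x)$. By \eqref{count}, a unit interval meets a bounded number of the intervals $J_m=[\sqrt{m-1},\sqrt{m+1}]$ with $m\in\mathcal E$. Hence
$$\|h\|^2_{H^\MM(\R)}\leq C\sum_{m\in\mathcal E}\|C_\psi\|^2_{C^\MM(J_m)}\leq C\|C_\psi\|^2_{H^{\MM+1}(\R)}\leq C\|\psi\|_{(r)}^2.$$
The vectors $B_0\psi$ and $h(A)g$ have the same coefficients for $\lambda_k\geq2$. So $B_0$ is bounded from $H^r_\Gi$ to $X$.

\smallskip\noindent
{\bf 2) Assumption I and irreducibility.} Since $C_{\phi_j}(\omega)\to0$ as $\omega\to\infty$, formula \eqref{ipp} shows that, for each $j$, we have $\la\phi_k,B\phi_j\ra\neq0$ for all large $k$. Taking $j=1$ and $\nu=\lambda_k$ just before a large gap, we obtain Assumption I. A projector commuting with $A$ is diagonal. If it also commutes with $B$, then each diagonal entry equals all the entries of large index, so the projector is $0$ or $I$. Theorem \ref{main} applies.

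\smallskip\noindent
{\bf 3) The inclusion $H^s_\Gi\subseteq X$.} If $\phi_k=h(A)g$, then $h(\lambda_l)=\delta_{k,l}/\la\phi_k,g\ra$. The divided difference of $h$ at the eigenvalues lying in $(\lambda_k-1,\lambda_k+1)$ has modulus comparable to $k^r/\kappa_k$. It is bounded by $C\|h\|_{H^\MM}$, so $\|\phi_k\|_X\geq ck^r/\kappa_k$. If $H^s_\Gi\subseteq X$, the inclusion is continuous by the closed graph theorem, and therefore $\inf_kk^{s-r}\kappa_k>0$.

Conversely, consider the functions
$$h_k(x)=\frac{\chi(x-\lambda_k)}{\la\phi_k,g\ra}\prod_{0<|\lambda_l-\lambda_k|<1}\frac{x-\lambda_l}{\lambda_k-\lambda_l}.$$
They satisfy $h_k(A)g=\phi_k$ and $\|h_k\|_{H^\MM}\leq Ck^r/\kappa_k$, and their supports have bounded overlap. Thus $\|\sum_kx_k\phi_k\|_X^2\leq C\sum_kk^{2r}\kappa_k^{-2}|x_k|^2$, which gives the other implication.
\end{proof}

\begin{remark}\label{wp}
By Lemma \ref{isolated}, the sequence $a_k$ does not tend to $0$. Testing with $h=\chi(\cdot-\lambda_k)$, we see that $X\not\subseteq H^s_\Gi$ for $s>r$. Hence controls in $L^2$ do not preserve $H^s_\Gi$ for these $s$, contrary to what \cite[Proposition 2.1]{D1} asserts for the two potentials considered there. For this reason we use no result of \cite{D1,D2}, and we work in $X$ even when the initial and final states are more regular.
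\end{remark}

\subsection{Proof of Theorem \ref{star}}

\begin{proof}
Let $S=\sin$ for Dirichlet conditions and $S=\cos$ for Neumann conditions. On $e_j$ we have $\phi_k=b^k_jS(\omega_kx)$, where $b^k\in\R^N$, $|b^k|\asymp1$ and $b^k_1=a_k$. The conditions at the internal vertex read $d_{\omega_k}(b^k)=0$, with
$$d_\omega(b)=\max_j\big|b_jS(\omega L_j)-b_1S(\omega L_1)\big|+\Big|\sum_jb_jS'(\omega L_j)\Big|.$$
An eigenfunction vanishing on $e_1$ exists exactly when two of the sets $Z_2,\dots,Z_N$ intersect. In that case, both controllability and \eqref{dioph} fail. We assume that these sets are disjoint, and we estimate $\kappa_k$ in order to apply Theorem \ref{edge}. Note that $|S(\omega L_j)|\asymp\dist(\omega,Z_j)$ for $\omega\geq1$.

\smallskip\noindent
{\bf 1) Lower bounds.} Let \eqref{dioph} hold and let $\omega$ be large. Then $|S(\omega L_j)|\geq c\,\omega^{-\theta}$ for all $j\geq2$, except possibly one index $j_0$. Let $\eta=|b_1|+d_\omega(b)$. We have $|b_jS(\omega L_j)|\leq\eta$ for all $j$, so $|b_j|\leq C\omega^\theta\eta$ for $j\neq j_0$. The second term of $d_\omega$ then gives $|b_{j_0}S'(\omega L_{j_0})|\leq C\omega^\theta\eta$. Since $S^2+S'^2=1$, we obtain
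\begin{equation}\label{starobs}
|b|\leq C\omega^\theta\big(|b_1|+d_\omega(b)\big),\qquad\forall b\in\R^N.
\end{equation}
For $b=b^k$, this gives $|a_k|\geq ck^{-\theta}$.

Next, let $\varepsilon=\omega_{k+1}-\omega_k$ and choose $b=\alpha b^k+\beta b^{k+1}$ with $\alpha^2+\beta^2=1$ and $b_1=0$. Then $d_{\omega_k}(b)\leq C\varepsilon$ and $1=\|\alpha\phi_k+\beta\phi_{k+1}\|_{L^2}\leq C(|b|+\varepsilon)$. By \eqref{starobs}, $\varepsilon\geq ck^{-\theta}$, that is, $\lambda_{k+1}-\lambda_k\geq ck^{1-\theta}$. Therefore
$$\kappa_k\geq c\,k^{-\theta-\MM(\theta-1)}.$$
This proves the second point and the sufficiency in the first one.

\smallskip\noindent
{\bf 2) Necessity of \eqref{dioph}.} Imposing a Dirichlet condition at the internal vertex produces the frequencies $Z_1,\dots,Z_N$. By interlacing \cite[Theorem 3.1.8]{BK}, a closed interval containing $n$ of them, counted with multiplicity, contains at least $n-1$ of the $\omega_k$.

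Let $y\in Z_i$ and $y'\in Z_j$ be large, with $i\neq j$, $i,j\geq2$ and $\varepsilon=|y-y'|\leq1$. Some $\omega_k$ lies between $y$ and $y'$. The continuity of $\phi_k$ at the internal vertex gives
\begin{equation}\label{small}
|a_k|\dist(\omega_k,Z_1)\leq C|b^k_iS(\omega_kL_i)|\leq C\varepsilon.
\end{equation}
If $\dist(\omega_k,Z_1)\geq\sqrt\varepsilon$, then $|a_k|\leq C\sqrt\varepsilon$. Otherwise $[\omega_k-\sqrt\varepsilon,\omega_k+\sqrt\varepsilon]$ meets $Z_1$, $Z_i$ and $Z_j$, so it contains some $\omega_l$ with $l\neq k$. In both cases $\kappa_k\leq Ck\sqrt\varepsilon$. As $k\asymp y$, a polynomial lower bound on $\kappa_k$ implies \eqref{dioph} for some $\theta$.

\smallskip\noindent
{\bf 3) Optimality.} Let $\alpha=L_3/L_2$ and $\beta=L_1/L_2$. We use the following property: for every $\epsilon>0$,
$$\dist(q\alpha,\Z)\dist(q\beta,\Z)\geq c_\epsilon q^{-1-\epsilon},\qquad\forall q\in\N^*.$$
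It holds for almost all $(\alpha,\beta)$ by the Borel--Cantelli lemma. By Schmidt's theorem \cite{Sc}, it also holds when $\alpha,\beta$ are algebraic and $1,\alpha,\beta$ are linearly independent over $\Q$, hence for lengths in $\AL(N)$.

The inequality $|q\alpha-q'|\leq4/q$ has infinitely many solutions with $q,q'$ both even, obtained by doubling the convergents $(q_n,p_n)$ of $\alpha$. It also has infinitely many solutions with $q,q'$ both odd, since one of the couples $(q_n,p_n)$, $(q_{n+1},p_{n+1})$, $(q_n+q_{n+1},p_n+p_{n+1})$ has two odd entries. We take even solutions when $S=\sin$ and odd ones when $S=\cos$. Then $y=\frac{\pi q}{2L_2}\in Z_2$ and $y'=\frac{\pi q'}{2L_3}\in Z_3$ satisfy
$$|y-y'|\leq C/q,\qquad\dist(y,Z_1)\geq\frac{\pi}{2L_1}\dist(q\beta,\Z)\geq c\,q^{-\epsilon}.$$
For $\epsilon<1$, relation \eqref{small} gives $\kappa_k\leq|a_k|\leq Ck^{-1+\epsilon}$ for infinitely many $k$. This proves the third point.
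\end{proof}

\appendix

\section{Appendix: Global approximate controllability}\label{appA}

The next result holds for any bounded symmetric $B$, without Assumptions II. Its hypotheses are satisfied when the eigenvalues are simple and $\la\phi_k,B\phi_1\ra\neq0$ for all $k$. The non-resonance condition of \cite{D1} is therefore not needed for approximate controllability. We use resonant averaging, as in \cite{Ch}.

\begin{prop}\label{approx}
Let $(A,B)$ be irreducible and satisfy Assumption I. For every $s\geq0$ and $\psi\in H^s_\Gi\cap\Sp$, the states $\G_T^u\psi$ with $T>0$ and $u\in C_c^\infty((0,T),\R)$ form a dense subset of $H^s_\Gi\cap\Sp$.
\end{prop}

\begin{proof}
{\bf 1) Smooth controls.} For such $u$, we expand $W^u=\sum_{n\geq0}(-i)^nD_n$, where
$$D_n=\int_{t_1<\dots<t_n}u(t_n)\cdots u(t_1)B(t_n)\cdots B(t_1)\,dt_1\cdots dt_n.$$
The operator $D_n(\tau)=e^{i\tau A}D_ne^{-i\tau A}$ is obtained by replacing $u$ with $u(\cdot-\tau)$. So it is smooth in $\tau$. For $n\geq1$, its derivatives of order at most $j$ have norm at most $M_n=n^j(\|B\|\,\|u\|_{W^{j,1}})^n/n!$ in $L(\Hi)$. Differentiating the identity $e^{i\tau A}D_n\varphi=D_n(\tau)e^{i\tau A}\varphi$, we see that $D_n$ is bounded on $D(A^j)$, with norm at most $C_jM_n$. By interpolation, for $2j\geq s$, the operator $W^u$ is bounded on $H^s_\Gi$ and
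\begin{equation}\label{dyson}
\|B_u\|_{L(H^s_\Gi)}\leq C\|u\|_{W^{j,1}},\qquad W^{\varepsilon u}=I-i\varepsilon B_u+O(\varepsilon^2)\quad\text{in }L(H^s_\Gi),
\end{equation}
with $C$ independent of $T$.

\smallskip\noindent
{\bf 2) A Lie algebra.} Let $\FF$ be the closure in $H^s_\Gi$ of the set in the statement. The bounded operators on $H^s_\Gi$ that map $\FF$ into itself form a semigroup, closed under strong limits. It contains the $\G_T^u$ with smooth compactly supported $u$. By recurrence, it contains $e^{itA}$ for all $t\in\R$, hence also the corresponding $W^u$. In the same way, $\psi\in\FF$.

Let $\mathfrak h$ be the set of $Y\in L(H^s_\Gi)$ such that $e^{tY}\FF\subseteq\FF$ for all $t\in\R$. The formulas \eqref{trotter} hold for bounded operators, so $\mathfrak h$ is a real Lie algebra. It is closed under strong limits of bounded sequences. By \eqref{dyson}, $(W^{tu/m})^m\to e^{-itB_u}$ as $m\to\infty$. Thus $-iB_u\in\mathfrak h$.

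\smallskip\noindent
{\bf 3) Averaging.} Let $\eta\in C_c^\infty((0,1),\R)$ have integral $1$, and let $u_m(t)=\frac2m\eta(\frac tm)\re(ze^{-i\alpha t})$. Then
$$\hat u_m(x)=z\,\hat\eta\big(m(x-\alpha)\big)+\overline z\,\hat\eta\big(m(x+\alpha)\big).$$
By dominated convergence, $-iB_{u_m}\phi_k\to Y_{\alpha,z}\phi_k$ in $\Hi$ for every $k$. By \eqref{dyson}, the operators $B_{u_m}$ are uniformly bounded on $H^s_\Gi$ and on $H^{s+1}_\Gi$. Hence $-iB_{u_m}\to Y_{\alpha,z}$ strongly on $H^s_\Gi$, and $\mathfrak a\subseteq\mathfrak h$.

\smallskip\noindent
{\bf 4) Conclusion.} With $P_n$ from Lemma \ref{lie}, the operator $e^{itP_n}$ is an isometry of $H^s_\Gi$ which equals $e^{itP}$ on $V_n$. It converges strongly to $e^{itP}$, so $iP\in\mathfrak h$. By the second point of that lemma, $\mathfrak u(V_n)\subseteq\mathfrak h$ for every $n$. Thus, for $\varphi\in V\cap\Sp$ and large $n$, the set $\FF$ contains $\|\pi_n\psi\|_{L^2}\,\varphi+(I-\pi_n)\psi$. Letting $n\to\infty$, we obtain $V\cap\Sp\subseteq\FF$.
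\end{proof}

\section{Appendix: Some spectral results}\label{appB}

We recall the secular equation \cite[Sections 2.1 and 3.7]{BK}. For $\omega>0$, a solution of $-\phi''=\omega^2\phi$ on the edges is given on $e_j$ by $y_je^{i\omega x}+y_{N+j}e^{i\omega(L_j-x)}$, with $y\in\C^{2N}$. Let $D(\omega)$ be the diagonal matrix whose entries $j$ and $N+j$ equal $e^{i\omega L_j}$. There is a unitary matrix $U$, independent of $\omega$, such that $\phi\in D(A)$ if and only if $y\in K(\omega)=\ker(I-UD(\omega))$. The zeros of the entire function $F(\omega)=\det(I-UD(\omega))$ are real, and a zero $\omega>0$ has order $\dim K(\omega)$.

\begin{lemma}\label{isolated}
For an eigenfunction $\phi$ with eigenvalue $\omega^2>0$, let $\gamma(\phi)$ be a fixed linear combination of the numbers $\phi(v)$ and $\omega^{-1}\dd_j\phi(v)$. Assume that $\gamma(\phi)\neq0$ for at least one such $\phi$. Then there is $c>0$ with the following property. For arbitrarily large $\omega$, some normalized eigenfunction $\phi$ with eigenvalue $\omega^2$ satisfies $|\gamma(\phi)|\geq c$, and no $\omega_k$ satisfies $0<|\omega_k-\omega|\leq c$.
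\end{lemma}

\begin{proof}
On $K(\omega)$ we have $D(\omega)y=U^{-1}y$. Hence $\gamma$ is a linear form in $y$ with coefficients independent of $\omega$. Among the $\omega>0$ such that $\gamma$ does not vanish on $K(\omega)$, choose $\omega_*$ for which $m=\dim K(\omega_*)$ is minimal.

Take $\tau_n\to+\infty$ with $D(\tau_n)\to I$. Then $F(\cdot+\tau_n)\to F$ locally uniformly. By Hurwitz's theorem, for large $n$, a disc of small fixed radius around $\omega_*+\tau_n$ contains exactly $m$ zeros of $F$, counted with multiplicity. Their distances to the center tend to $0$. Choose $m$ corresponding orthonormal eigenfunctions. Along a subsequence, their vectors $y$ converge to elements of $K(\omega_*)$. The oscillating terms in the scalar products tend to $0$, so the limits are orthonormal for the norm $\big(\sum_jL_j(|y_j|^2+|y_{N+j}|^2)\big)^{1/2}$. They form a basis of $K(\omega_*)$.

Therefore $|\gamma|$ is bounded from below on one of the $m$ eigenfunctions. By minimality, its eigenvalue has multiplicity at least $m$. So the disc contains no other zero of $F$.
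\end{proof}

\begin{lemma}\label{irred}
Let $\mu$ be real, continuous on $\Gi$ and of class $C^1$ on each closed edge, and let $\Phi=(\mu,|\mu'|)$. Let $\Omega$ be a finite union of closed intervals inside the edges, such that no eigenfunction vanishes identically on $\Omega$. Assume that, for each $x\in\Omega$, the value $\Phi(x)$ is taken at no other point of $\Gi$. Then $(A,B)$ is irreducible.
\end{lemma}

\begin{proof}
Let the orthogonal projector $Q$ commute with $A$ and $B$. As $\lambda_1$ is simple, we may assume that $Q\phi_1=0$, replacing $Q$ with $I-Q$ if necessary. The operator $Q$ preserves $H^1_\Gi$ and is symmetric for the form $q(f,h)=\la f',h'\ra$. The identity
$$q(\mu f,\mu h)-\tfrac12q(\mu^2f,h)-\tfrac12q(f,\mu^2h)=\la f,|\mu'|^2h\ra,\qquad f,h\in H^1_\Gi,$$
shows that $Q$ commutes with the multiplication by $|\mu'|^2$. So it commutes with the multiplication by every bounded Borel function of $\Phi$. By hypothesis, each $h\in C^0(\Omega)$, extended by zero, is such a function. Thus $Q(h\phi_1)=0$ for all these $h$, and $Q$ vanishes on $L^2(\Omega)$. The range of $Q$ is spanned by eigenfunctions, and they must vanish on $\Omega$. Hence $Q=0$.
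\end{proof}

\end{document}
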